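\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\scr}{\mathscr}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\J}{\mathscr J}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[Fair Detachments with Optimal Edge-Connectivity]{Fair Detachments of Hypergraphs with Optimal Edge-Connectivity: Factorization Consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a \textit{detachment} of a hypergraph, each vertex is replaced by a prescribed number of new vertices, which divide its incidences among themselves. A detachment of an edge-colored hypergraph is \textit{fair} if degrees and edge multiplicities are divided as evenly as possible, both overall and in each color. We prove that fairness costs nothing in edge-connectivity: there is one fair detachment in which the whole hypergraph and every color class are as highly edge-connected as they can be in any detachment. We also determine this optimum, extending Nash-Williams' theorem on $\ell$-edge-connected detachments from graphs to hypergraphs.

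As an application, whenever the complete $h$-uniform multi-hypergraph $\lambda K_n^h$, or the complete $n$-partite one $\lambda K^h_{m,\dots,m}$, has an $(r_1,\dots,r_k)$-factorization, it has one in which each $r_j$-factor with $r_j\ge2$ is $r_j$-edge-connected. The only exceptions occur for the multigraph $\lambda K_{2,2}$.
\end{abstract}

\maketitle

\section{Introduction}

To \textit{amalgamate} a hypergraph is to identify some groups of its vertices while keeping all its edges. To \textit{detach} a hypergraph is to go in the opposite direction. A decomposition of a large hypergraph can often be found by coloring the edges of a small amalgamation and then detaching it \textit{fairly}, so that degrees and multiplicities are spread evenly. We ask how well connected the color classes can be made in this process.

Hilton \cite{H} and Hilton and Rodger \cite{HR} obtained Hamiltonian decompositions in this way, and Nash-Williams \cite{NW87} brought laminar families into the subject. Connected factorizations of complete graphs were studied in \cite{HJRW}. Factors of prescribed edge-connectivity were obtained by Johnson \cite{J} for complete graphs, and by Hilton and Johnson \cite{HJ} for complete equipartite graphs.

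Bahmanian proved that fair detachments exist for amalgamated 3-uniform hypergraphs \cite{B3}, and then for all hypergraphs \cite{BBJ}. He gave a connected version \cite{BCB} of Baranyai's theorem \cite{Bar}. The closest earlier result is his recent theorem \cite[Theorem 1.1]{BI}, applied further in \cite{BII}. It determines when one vertex of an edge-colored hypergraph can be split fairly without increasing the number of components of a color class. These hypergraph results do not address higher edge-connectivity.

For uncolored graphs, with no fairness requirement, Nash-Williams \cite{NW85} determined when an $\ell$-edge-connected detachment exists. His result for $\ell=1$ carries over to hypergraphs through the incidence graph. Jackson and Jord\'an \cite{JJ} characterized the graphs having a non-separable detachment, a problem closely related to the case $\ell=2$ for hypergraphs.

We settle the problem for all hypergraphs and all $\ell$, with any number of vertices split. Theorem \ref{main} strengthens the main theorems of \cite{B3,BBJ} under the same hypothesis: the fair detachment can be chosen so that the whole hypergraph and all its color classes simultaneously have the largest possible edge-connectivity. Theorem \ref{char} says what these largest values are. One consequence is that in Baranyai's theorem every $r$-factor with $r\geq2$ can be made $r$-edge-connected, which is clearly best possible.

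The proofs in \cite{B3,BBJ,BI} split off one vertex at a time. We start instead from a finished fair detachment, supplied by \cite{BBJ}, and repeatedly redistribute the incidences at two of its vertices. Exchanges of this general kind were used for graph factorizations in \cite{HJ,J}. As in \cite{B3}, fairness is controlled by Nash-Williams' lemma on laminar families. The lemma leaves room to insist that certain pairs of incidences be separated, and our main task is to show that this small amount of control suffices to reach the optimum. For this we use Gallai's theorem on disjoint paths and a shortest-chain argument modeled on matroid intersection.

Section \ref{notation} fixes the terminology and Section \ref{statement} states the results. The factorization theorems are deduced in Section \ref{factor}. The proofs of the two main results occupy Section \ref{proof}, and Section \ref{algo} comments on algorithms.

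\section{Notation and More Precise Definitions}\label{notation}

We write $x\approx y$ for $\lfloor y\rfloor\le x\le\lceil y\rceil$, and $\mathbb N$ for the set of positive integers.

Following \cite{B3}, a \textit{hypergraph} $\F$ has finite sets of \textit{vertices} $V(\F)\neq\varnothing$, \textit{edges} $E(\F)$ and \textit{hinges}. Each hinge joins one edge to one vertex, and each edge has at least one hinge. An edge thus determines a multiset of vertices, such as $\{x^2,y\}$. The \textit{multiplicity} $m_\F(T)$ is the number of edges that determine the multiset $T$. The \textit{degree} $d_\F(x)$ is the number of hinges at $x$, and $d_\F(X)=\sum_{x\in X}d_\F(x)$. As in \cite{BBJ}, $\F$ is \textit{simple} if no edge has two hinges at the same vertex; parallel edges are allowed. If the edges are colored with $1,\dots,k$, then $\F(j)$ is the spanning sub-hypergraph formed by the edges of color $j$.

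The \textit{incidence graph} $I(\F)$ is the bipartite multigraph with node set $V(\F)\cup E(\F)$ whose nodes are joined by the hinges. Paths, cycles and components of $\F$ are those of $I(\F)$. The word ``edge'' always refers to a member of $E(\F)$. In particular, paths or cycles are \textit{edge-disjoint} if no member of $E(\F)$ lies on two of them. For $U\subseteq E(\F)$, the hypergraph $\F-U$ is obtained by deleting the edges of $U$ with their hinges. For $X\subseteq V(\F)$, let $c_\F(U,X)$ be the number of components of $I(\F)-U-X$. An edge outside $U$ with all its hinges at $X$ counts as one such component.

For $\varnothing\ne Y\subsetneq V(\F)$, the \textit{cut} $\delta(Y)$ is the set of edges having a vertex in $Y$ and a vertex outside $Y$. The \textit{edge-connectivity} $\kappa'(\F)$ is the least size of a cut, or $\infty$ if $\F$ has one vertex. We call $\F$ \textit{$\ell$-edge-connected} if $\kappa'(\F)\ge\ell$. By Menger's theorem, this holds if and only if every two vertices are joined by $\ell$ edge-disjoint paths.

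Let $g:V(\F)\to\mathbb N$, and put $g(X)=\sum_{x\in X}g(x)$. Fix a set $W$ and a map $\Psi:W\to V(\F)$ with $|\Psi^{-1}(x)|=g(x)$ for all $x$. The members of $\Psi^{-1}(x)$ lie \textit{over} $x$, and any two of them are \textit{twins}. A \textit{$g$-detachment} of $\F$ is a hypergraph $\G$ on $W$, with the same edges, hinges and colors as $\F$, obtained by moving each hinge at $x$ to some vertex over $x$, for every $x$. The function $g$ is \textit{simple} if, for every $x$, no edge has more than $g(x)$ hinges at $x$. This is exactly the condition for a simple $g$-detachment to exist. Define
\[
\kappa'(\F,g)=\max\{\kappa'(\G):\G\text{ is a $g$-detachment of }\F\}.
\]
If $\scr C$ is a sub-hypergraph of $\F$, then $\G[\scr C]$ denotes the sub-hypergraph of $\G$ with vertex set $\Psi^{-1}(V(\scr C))$ and edge set $E(\scr C)$. It is a $g$-detachment of $\scr C$, where we use the same letter for the restriction of $g$. Finally, for $T\subseteq W$ we regard $\Psi(T)$ as a multiset and put
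\[
\tilde g(T)=\prod_{x\in V(\F)}\binom{g(x)}{|T\cap\Psi^{-1}(x)|}.
\]

\section{Statement of the Main Theorem}\label{statement}

\begin{theorem}\label{main}
Let $\F$ be a $k$-edge-colored hypergraph and let $g:V(\F)\to\mathbb N$ be simple. Then $\F$ has a simple $g$-detachment $\G$ such that, for every vertex $u$ of $\G$ and $x=\Psi(u)$, every nonempty $T\subseteq V(\G)$ and every color $j$:
\begin{itemize}
\item[\textup{(A1)}] $d_\G(u)\approx d_\F(x)/g(x)$;
\item[\textup{(A2)}] $d_{\G(j)}(u)\approx d_{\F(j)}(x)/g(x)$;
\item[\textup{(A3)}] $m_\G(T)\approx m_\F(\Psi(T))/\tilde g(T)$;
\item[\textup{(A4)}] $m_{\G(j)}(T)\approx m_{\F(j)}(\Psi(T))/\tilde g(T)$;
\item[\textup{(A5)}] $\kappa'(\G[\scr C])=\kappa'(\scr C,g)$ for every component $\scr C$ of $\F$;
\item[\textup{(A6)}] $\kappa'(\G[\scr C])=\kappa'(\scr C,g)$ for every component $\scr C$ of $\F(j)$.
\end{itemize}
In particular, $\kappa'(\G)=\kappa'(\F,g)$ and $\kappa'(\G(j))=\kappa'(\F(j),g)$ for every $j$.
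\end{theorem}

A simple $g$-detachment satisfying (A1)--(A4) is called \textit{fair}. Its existence is \cite[Theorem 3.1]{B3} when every edge has three hinges, and \cite[Theorem 4.1]{BBJ} in general. The new conclusions are (A5) and (A6). The maxima on their right-hand sides range over all detachments, fair or not.

The next theorem evaluates these maxima. An edge with only one hinge lies in no cut of any detachment, so such edges may be deleted first.

\begin{theorem}\label{char}
Let $\ell\in\mathbb N$, let $\F$ be a hypergraph in which every edge has at least two hinges, and let $g$ be simple with $g(V(\F))\ge2$. Then $\kappa'(\F,g)\ge\ell$ if and only if the following hold.
\begin{itemize}
\item[\textup{(C1)}] $d_\F(x)\ge\ell g(x)$ for every $x\in V(\F)$.
\item[\textup{(C2)}] $d_{\F-U}(X)\ge g(X)+c_\F(U,X)-1$ for all $X\subseteq V(\F)$ and all $U\subseteq E(\F)$ with $|U|<\ell$.
\item[\textup{(C3)}] There is no odd $q$, $3\le q\le\ell$, for which one of the following occurs.
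\begin{itemize}
\item[\textup{(E1)}] For some $x$ with $g(x)=2$, the set $U$ of edges with two hinges at $x$ has size $\ell-q$, and $I(\F)-U-x$ has exactly two components, each joined to $x$ by exactly $q$ hinges.
\item[\textup{(E2)}] $V(\F)=\{x,y\}$, $g(x)=g(y)=2$, and the edges of $\F$ are $\ell-q$ copies of $\{x^2,y^2\}$ and $2q$ copies of $\{x,y\}$.
\end{itemize}
\end{itemize}
If $\ell\ge2$ and every edge has at most three hinges, then \textup{(C2)} may be replaced by the condition that $\F$ is $\ell$-edge-connected.
\end{theorem}

The last sentence covers the setting of \cite{B3}. For graphs, the conditions become those of Nash-Williams \cite{NW85}, whose two exceptions correspond to (E1) and (E2) with $q=\ell$. When $\ell=1$ and a single vertex $\alpha$ of a connected hypergraph is split, (C2) with $X=\{\alpha\}$ is the criterion of \cite{BI}.

\begin{example}
With larger edges, (C2) is needed. Let $\F$ have one vertex $x$, one edge $\{x^4\}$ and two edges $\{x^2\}$. Take $g(x)=4$ and $\ell=2$. Then $\F$ is $2$-edge-connected and satisfies (C1) and (C3), but (C2) fails when $X=\{x\}$ and $U$ consists of the large edge.
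\end{example}

\begin{example}
Theorem \ref{main} cannot be extended to even one further union of color classes. Consider the graph on $x,a,a',b,b'$ with color classes
\[
\{xa,xb,aa',bb'\},\qquad\{xa',xb'\},\qquad\{xa,xb'\},
\]
and split only $x$, into $x_1$ and $x_2$. The union of the first two classes can be detached into a $6$-cycle. In a fair detachment, however, we may assume that the first class contains $x_1a$ and $x_2b$. By (A2) and (A3), the third then contains $x_2a$ and $x_1b'$, and the second contains $x_2b'$ and $x_1a'$. So the first two classes form two disjoint triangles.
\end{example}

\section{Factorization Consequences}\label{factor}

In this section $n\ge h\ge2$. An \textit{$r$-factor} is a spanning $r$-regular sub-hypergraph. An \textit{$(r_1,\dots,r_k)$-factorization} is a partition of the edges into $k$ factors with these positive degrees.

\subsection{Factorizations of $\lambda K_n^h$}
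The hypergraph $\lambda K_n^h$ has $n$ vertices and $\lambda$ edges on each $h$-set of them.

\begin{theorem}\label{baranyai}
Let $a_1,\dots,a_k\in\mathbb N$ have sum $\lambda\binom nh$. Then $\lambda K_n^h$ decomposes into spanning sub-hypergraphs $\G_1,\dots,\G_k$ such that $\G_j$ has $a_j$ edges, its degrees are $\approx ha_j/n$, its multiplicities on $h$-sets are $\approx a_j/\binom nh$, and
\[
\kappa'(\G_j)=
\begin{cases}
\lfloor ha_j/n\rfloor&\text{if }(h-1)a_j\ge n-1,\\
0&\text{otherwise.}
\end{cases}
\]
The first case applies whenever $ha_j\ge2n$. No $h$-uniform hypergraph with $n$ vertices and $a_j$ edges has larger edge-connectivity than $\G_j$.
\end{theorem}

\begin{proof}
Let $\F$ have one vertex $x$ and $a_j$ edges $\{x^h\}$ of color $j$ for each $j$. Put $g(x)=n$ and take $\G$ from Theorem \ref{main}. By (A3), $\G\cong\lambda K_n^h$. By (A2) and (A4), $\G_j=\G(j)$ has the stated degrees and multiplicities. Every $h$-uniform hypergraph with $n$ vertices and $a_j$ edges is a $g$-detachment of $\F(j)$, so (A6) gives the last assertion.

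It remains to apply Theorem \ref{char} to $\F(j)$. Put $r=\lfloor ha_j/n\rfloor$. Condition (C3) holds, (C1) says that $\ell\le r$, and (C2) says that $(h-1)(a_j-\ell+1)\ge n-1$. This gives the formula if $r\le1$. If $r\ge2$, then $r(h-1)\ge h$, so
\[
(h-1)(a_j-r+1)\ge(h-1)\Big(\frac{r(n-h)}h+1\Big)\ge n-1,
\]
and $\ell=r$ is attained.
\end{proof}

\subsection{Factorizations of $\lambda K_{m,\dots,m}^h$}
The hypergraph $\lambda K^h_{m,\dots,m}$ has $n$ parts of size $m$, and $\lambda$ edges on each $h$-set that meets $h$ different parts. Nothing is lost by taking equal parts, since otherwise there is no factorization \cite{B3,BBJ}. The case $m=1$ is $\lambda K_n^h$. For $h=2$ and $\lambda=1$, the following result is due to Johnson \cite{J} and Hilton and Johnson \cite{HJ}.

\begin{theorem}
The hypergraph $\lambda K^h_{m,\dots,m}$ has an $(r_1,\dots,r_k)$-factorization in which each $r_j$-factor with $r_j\ge2$ is $r_j$-edge-connected if and only if
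\begin{itemize}
\item[\textup{(i)}] $h\mid r_jmn$ for each $j$;
\item[\textup{(ii)}] $\sum_{j=1}^kr_j=\lambda\binom{n-1}{h-1}m^{h-1}$;
\item[\textup{(iii)}] if $h=n=m=2$, then each $r_j$ is even or equal to $1$.
\end{itemize}
\end{theorem}

\begin{proof}
Counting hinges shows that (i) and (ii) are necessary. An $r$-factor of $\lambda K_{2,2}$ is a detachment of $2r$ parallel edges, so (iii) is necessary by (E2).

Conversely, apply Theorem \ref{baranyai} to $\F=\lambda m^hK_n^h$ with $a_j=r_jmn/h$. This colors $\F$ so that $\F(j)$ is $mr_j$-regular, and is $mr_j$-edge-connected if $mr_j\ge2$. We may therefore assume that $m\ge2$. Let $g$ be constantly $m$. By (A2) and (A3), Theorem \ref{main} gives an $(r_1,\dots,r_k)$-factorization of $\lambda K^h_{m,\dots,m}$. By (A6), it suffices to verify (C1)--(C3) for $\F(j)$ when $\ell=r_j\ge2$.

Condition (C1) is clear. In (E1) or (E2) we would have $q=\ell$, because $\F$ is simple. Then (E1) would give a cut of size $\ell<m\ell$, and (E2) is excluded by (iii). Condition (C2) holds for $X=\varnothing$, since $\F(j)$ is $\ell$-edge-connected. Let $X\ne\varnothing$ and $|U|<\ell$, and write $d=d_{\F(j)-U}(X)$ and $c=c_{\F(j)}(U,X)$. A component counted by $c$ is joined to $X$ by $h$ hinges if it is a single edge, and by at least $m\ell-|U|\ge3$ hinges if it contains a vertex. If $h\ge3$, it follows that
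\[
d-c\ge\tfrac23d\ge\tfrac23(m\ell-\ell+1)|X|\ge\tfrac23(2m-1)|X|\ge m|X|.
\]
If $h=2$, then $d\ge m\ell|X|-2(\ell-1)$, and so
\[
d-c\ge\tfrac12d\ge\tfrac\ell2(m|X|-2)+1\ge m|X|-1.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

Besides Menger's theorem, we use three published results. A family of sets is \textit{laminar} if any two of its members are disjoint or nested.

\begin{lemma}[Bahmanian {\cite[Theorem 4.1]{BBJ}}]\label{exist}
If $\F$ is a $k$-edge-colored hypergraph and $g$ is simple, then $\F$ has a fair $g$-detachment.
\end{lemma}

\begin{lemma}[Nash-Williams {\cite[Lemma 2]{NW87}}]\label{laminar}
For any two laminar families $\scr A,\scr B$ of subsets of a finite set $S$, some $Z\subseteq S$ satisfies $|Z\cap P|\approx|P|/2$ for all $P\in\scr A\cup\scr B$.
\end{lemma}

\begin{lemma}[Gallai \cite{Gal}]\label{gallai}
Let $L$ be a graph and $A\subseteq V(L)$. The largest number of vertex-disjoint paths in $L$, each joining two distinct vertices of $A$, is
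\[
\min_{B\subseteq V(L)}\Big(|B|+\sum_K\big\lfloor|V(K)\cap A|/2\big\rfloor\Big),
\]
where $K$ runs over the components of $L-B$.
\end{lemma}

In Section \ref{switches} we describe the operation used to modify a detachment. In Section \ref{obstacles} we find out why a single operation may fail to give $\ell$-edge-connectivity. In Section \ref{flexible} we show that under (C1)--(C3) a sequence of operations succeeds. Sections \ref{charproof} and \ref{mainproof} complete the two proofs.

\subsection{Switches}\label{switches}
Let $u,v$ be twins in a simple $g$-detachment $\G$. A hinge at $u$ or $v$ is \textit{movable} if its edge does not contain both $u$ and $v$. A \textit{switch} of $\G$ at $u,v$ is a hypergraph obtained by redistributing the movable hinges between $u$ and $v$ in any way. It is again a simple $g$-detachment. A \textit{pairing} is a set of disjoint pairs of movable hinges. A switch \textit{separates} a pairing if each pair has one hinge at $u$ and the other at $v$.

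Let $\G/uv$ be obtained by identifying $u$ and $v$ into a vertex $s$. This hypergraph is the same for all switches at $u,v$, and its cuts are the cuts of $\G$ that do not separate $u$ from $v$. An \textit{$s$-cycle} is a cycle of $I(\G/uv)$ through $s$. An edge with two hinges at $s$ forms an $s$-cycle. We shall use the fact that a closed walk contains an $s$-cycle if it meets $s$ precisely at its two ends and its first and last hinges differ.

\begin{lemma}\label{protect}
\textup{(i)} If $\G/uv$ is $\ell$-edge-connected and has $\ell$ edge-disjoint $s$-cycles, then there is a pairing such that every switch separating it is $\ell$-edge-connected.

\textup{(ii)} There is always a pairing such that every switch separating it has edge-connectivity at least $\kappa'(\G)$.
\end{lemma}

\begin{proof}
(i) If one of the cycles uses an edge containing both $u$ and $v$, replace it by the $s$-cycle formed by that edge. For each other cycle, pair its two hinges at $s$. In a switch separating these pairs, the cycles become $\ell$ edge-disjoint $u$--$v$ paths. So the cuts separating $u$ from $v$ have size at least $\ell$. The other cuts are cuts of $\G/uv$.

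(ii) By Menger's theorem, (i) applies with $\ell=\kappa'(\G)$.
\end{proof}

Two simple $g$-detachments of a hypergraph are \textit{equivalent} if, ignoring colors, every set of vertices has the same multiplicity in both. There is then an isomorphism between them that fixes every vertex. It preserves edge-connectivity, and it carries pairings to pairings and switches to equivalent switches.

\begin{lemma}\label{fairswitch}
Let $u,v$ be twins in a fair $g$-detachment $\G$. Let $M_0,M_1,\dots,M_k$ be pairings such that, for $j\ge1$, $M_j$ uses only hinges of edges of color $j$. Then some fair switch of $\G$ at $u,v$ separates $M_1,\dots,M_k$ and is equivalent to a switch that separates $M_0$.
\end{lemma}

\begin{proof}
Let $S$ be the set of movable hinges, and let $S_j$ consist of those whose edge has color $j$. For $T\subseteq V(\G)\setminus\{u,v\}$, let $S^T$ consist of the movable hinges whose edge has vertex set $T\cup\{u\}$ or $T\cup\{v\}$. The sets $S^T$ partition $S$.

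Form a pairing $N$ by pairing as many hinges as possible within each $S^T$. If $|S^T|$ is odd, one hinge $\eta_T$ is left over. The multigraph on $S$ formed by the pairs of $M_0$ and $N$ is a disjoint union of alternating paths and even cycles, and each $\eta_T$ is an end of a path, possibly a trivial one. Call distinct $T,T'$ \textit{linked} if $\eta_T$ and $\eta_{T'}$ are the two ends of one path. Such a path begins and ends with pairs of $M_0$, so its length is odd. Each $T$ is linked to at most one $T'$. Hence the families
\begin{align*}
\scr A&=\{S,S_1,\dots,S_k\}\cup M_1\cup\dots\cup M_k,\\
\scr B&=\{S^T\cap S_j\}_{T,j}\cup\{S^T\}_T\cup\{S^T\cup S^{T'}:T,T'\text{ linked}\}
\end{align*}
are laminar. Take $Z$ from Lemma \ref{laminar}, and let $\G'$ be the switch with $Z$ at $u$ and $S\setminus Z$ at $v$. It separates $M_1,\dots,M_k$.

The quantities in (A1)--(A4) that can change come in pairs: the degrees of $u$ and $v$, and the multiplicities of $T\cup\{u\}$ and $T\cup\{v\}$, overall or in one color. The two members of a pair are required to lie in the same interval with integer ends, and they do so in $\G$. In $\G'$ they have the same sum as before and differ by at most one. So they still lie in that interval, and $\G'$ is fair.

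Now choose $Z^*\subseteq S$ containing exactly one hinge from each pair of $M_0$ and of $N$, in such a way that
\[
\eta_T\in Z^*\iff|Z\cap S^T|>|S^T|/2\qquad\text{whenever $|S^T|$ is odd.}
\]
To see that this is possible, choose alternate hinges along each path or cycle. A component is subject to two of the displayed requirements only if it is a path joining $\eta_T$ and $\eta_{T'}$ with $T,T'$ linked. In that case $Z$ contains exactly half of $S^T\cup S^{T'}$, so exactly one end is required to lie in $Z^*$. This agrees with the odd length of the path.

The switch with $Z^*$ at $u$ separates $M_0$. Since $|Z^*\cap S^T|=|Z\cap S^T|$ for all $T$, it is equivalent to $\G'$.
\end{proof}

\subsection{Obstacles}\label{obstacles}
In this subsection, $\G$ is a simple $g$-detachment with minimum degree at least $\ell$, every edge has at least two hinges, and $u,v$ are twins for which $\J=\G/uv$ is $\ell$-edge-connected. Let $D$ be the set of edges containing both $u$ and $v$.

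For a set $U$ of edges with $D\subseteq U$, call the components of $I(\J)-U-s$ \textit{branches}. Every branch contains a vertex, because every edge outside $D$ has a vertex other than $s$. The \textit{width} of a branch is the number of hinges joining it to $s$. We say that $U$ is an \textit{obstacle}
\begin{itemize}
\item \textit{of type I} if $|U|=\ell-1$, there are at least two branches, and each branch has width $1$ and contains a vertex of every edge of $U$;
\item \textit{of type II} if $U=D$, the number $q=\ell-|U|$ is odd and at least $3$, and there are exactly two branches, both of width $q$.
\end{itemize}

\begin{lemma}\label{obstacle}
If $\J$ does not have $\ell$ edge-disjoint $s$-cycles, then it has an obstacle $U$. Moreover, any $\ell-1$ edge-disjoint $s$-cycles use every edge of $U$, and leave unused at most one of the hinges joining $s$ to any given branch.
\end{lemma}

\begin{proof}
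Let $L$ be the graph on $E(\J)\setminus D$ in which two edges are adjacent if they share a vertex other than $s$. Let $A$ consist of the members of $V(L)$ that contain $s$. Disjoint paths as in Lemma \ref{gallai} yield edge-disjoint $s$-cycles avoiding $D$, and the edges of $D$ yield $|D|$ more. Take a minimizing set $B$ in Lemma \ref{gallai}, and put $U=D\cup B$ and $q=\ell-|U|$. If the branches have widths $w_1,\dots,w_t$, then
\begin{equation}\label{upper}
\sum_i\lfloor w_i/2\rfloor\le q-1.
\end{equation}
In particular $q\ge1$. The vertex set of the $i$th branch defines a cut of $\J$ whose edges outside $U$ are the $w_i$ edges joining the branch to $s$. Hence $w_i\ge q$, and if $w_i=q$ then every edge of $U$ has a vertex in the branch. Also
\begin{equation}\label{lower}
\sum_iw_i\ge d_\J(s)-2|U|\ge2q,
\end{equation}
and equality throughout implies $U=D$.

If $q=1$, then all widths are $1$ and $t\ge2$, so $U$ has type I. Let $q\ge2$. By \eqref{upper} and \eqref{lower}, at least two widths are odd. Each of these contributes at least $(q-1)/2$ to \eqref{upper}, and any further branch would contribute at least $1$. So $t=2$, and $w_1=w_2=q$ is odd. Equality holds in \eqref{lower}, and $U$ has type II.

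In both cases $|U|+\sum_i\lfloor w_i/2\rfloor=\ell-1$. Among edge-disjoint $s$-cycles, at most $|U|$ meet $U$. Each of the others uses two hinges joining $s$ to a single branch. A family of $\ell-1$ cycles must attain all the resulting bounds, which gives the last assertion.
\end{proof}

\begin{lemma}\label{unique}
Let $U$ be an obstacle of type I. Then $I(\G)-U$ has exactly two components, one containing $u$ and the other $v$. If a cut $\delta(Y)$ of $\G$ has fewer than $\ell$ edges, then $\delta(Y)=U$ and $Y$ is the vertex set of one of these components.
\end{lemma}

\begin{proof}
The first assertion holds because every branch is attached by a single hinge to $u$ or to $v$. Let $|\delta(Y)|<\ell$. Then $Y$ separates $u$ from $v$, and it suffices to prove that $U\subseteq\delta(Y)$.

Suppose that $f\in U\setminus\delta(Y)$. By symmetry, assume that $u$ and all vertices of $f$ lie in $Y$. Every branch attached to $v$ contains a vertex of $f$, and therefore contains an edge of $\delta(Y)$. If all edges of $U$ at $v$ belonged to $\delta(Y)$, we would get $|\delta(Y)|\ge d_\G(v)\ge\ell$. So some $f'\in U$ has no vertex in $Y$. Each of the $t$ branches meets both $f$ and $f'$, and hence contains an edge of $\delta(Y)$. Since also $D\subseteq\delta(Y)$,
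\[
|\delta(Y)|\ge t+|D|\ge d_\J(s)-|U|\ge\ell+1,
\]
a contradiction.
\end{proof}

\subsection{Flexible families}\label{flexible}
A nonempty family $\K$ of simple $g$-detachments of $\F$ is \textit{flexible} if for every $\G\in\K$, all twins $u,v$ and every pairing at $u,v$, some switch separating the pairing belongs to $\K$. Note that we are not allowed to choose this switch.

Throughout this subsection, every edge of $\F$ has at least two hinges, $g$ is simple, and (C1)--(C3) hold. A triple $(\G,u,v)$ is \textit{critical} if $\G\in\K$, $u$ and $v$ are twins, and $\G/uv$ is $\ell$-edge-connected.

\begin{lemma}\label{key}
Let $\K$ be a flexible family whose members have minimum degree at least $\ell$. If there is a critical triple, then some member of $\K$ is $\ell$-edge-connected.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{protect}(i), no critical triple has $\ell$ edge-disjoint cycles through its identified vertex. So Lemma \ref{obstacle} applies to every critical triple.

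\medskip\noindent
\textbf{Case 1:} \textit{Some critical triple $(\G,u,v)$ has an obstacle $U$ of type II.}

Let $K_1,K_2$ be the branches in $\J=\G/uv$, and let $q=2p+1$ be their width. Every edge of $U$ contains $u$ and $v$. The movable hinges are the $2q$ hinges joining $s$ to the branches.

Let $a$ be any vertex of $K_1$. In $\J$ there are $\ell$ edge-disjoint $a$--$s$ paths. The cut defined by the vertices of $K_1$ consists of $U$ and the $q$ edges joining $K_1$ to $s$, so each path uses exactly one of these $\ell$ edges. Stop each path at that edge and, if the edge is not in $U$, go on directly to $s$. We obtain edge-disjoint paths
\begin{itemize}
\item $P_\eta$ from $a$ to $s$, ending with $\eta$, for each hinge $\eta$ joining $K_1$ to $s$, and
\item $R_f$ from $a$ to $f$, for each $f\in U$,
\end{itemize}
all lying in $K_1$ apart from their last nodes. Any vertex $b$ of $K_2$ similarly gives paths $P_\eta$, for the other $q$ movable hinges, and paths $R'_f$. In a switch at $u,v$, the path $P_\eta$ ends at whichever of $u,v$ receives $\eta$.

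\smallskip\noindent
\textit{Step 1: $u$ and $v$ have no further twin.} Otherwise, take such a twin as $a$, say in $K_1$, and take any vertex $b$ of $K_2$. Form $p$ pairs among the movable hinges of each branch, and pair the two remaining hinges with each other. Let $\G'\in\K$ be a switch separating this pairing. After exchanging the names of $u$ and $v$ if necessary, the paths $P_\eta$ in $\G'$ comprise
\[
p+1\ \text{ from $a$ to $u$},\quad p\ \text{ from $a$ to $v$},\quad
p\ \text{ from $b$ to $u$},\quad p+1\ \text{ from $b$ to $v$}.
\]
Let $s'$ be the identified vertex of $\G'/av$. There are $\ell$ edge-disjoint walks from $u$ to $s'$: one through each edge of $U$, the $p+1$ paths to $a$, and $p$ walks to $v$ by way of $b$. The cuts of $\G'/av$ not separating $u$ from $s'$ are cuts of $\J$. So $(\G',a,v)$ is critical.

We now find $\ell$ edge-disjoint $s'$-cycles, which is a contradiction. The paths $R_f$, extended to $v$, give $\ell-q$ cycles, and the $a$--$v$ paths give $p$ more. If $p+1$ is even, grouping the $a$--$u$ paths in twos and the $b$--$v$ paths in twos gives the remaining $p+1$. If $p+1$ is odd, first combine an $a$--$u$ path, a $u$--$b$ path (recall that $p\ge1$) and a $b$--$v$ path to get one cycle. Then group the other $a$--$u$ paths and the other $b$--$v$ paths in twos to get $p$ more. This completes Step 1.

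Thus $g(\Psi(u))=2$. If no vertex of $K_1$ has a twin in $K_2$, then (E1) occurs at $\Psi(u)$. So we may now choose $a\in K_1$ and $b\in K_2$ to be twins, and define the paths from this choice. Put $\Gamma=I(\G)-U-\{a,b,u,v\}$. This graph is unaffected by switches at $u,v$.

\smallskip\noindent
\textit{Step 2: every edge of $U$ contains $a$ and $b$; every other hinge at $a$ or $b$ is the first hinge of some $P_\eta$; and the interiors of the $2q$ paths $P_\eta$ lie in distinct components of $\Gamma$.}

Let $\eta,\eta'$ be any two movable hinges at $u,v$. Extend $\{\eta,\eta'\}$ to a pairing of all $2q$ movable hinges, and let $\G'\in\K$ be a switch separating it. In $\G'/ab$, with identified vertex $s'$, exactly $q$ of our paths join $s'$ to $u$, and $q$ join $s'$ to $v$. Together with $U$ they give $\ell$ edge-disjoint $u$--$v$ walks. As before, $(\G',a,b)$ is critical. Let $U'$ be its obstacle from Lemma \ref{obstacle}.

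Omit any one of the $q$ paths to $u$ and any one of the $q$ paths to $v$, and group the others in twos with a common end. Together with the cycles $R_f\cup R'_f$, $f\in U$, this gives $\ell-1$ edge-disjoint $s'$-cycles. They use every edge of $U'$. Since the omitted paths were arbitrary, $U'$ contains no edge of any of the $2q$ paths. The first hinges of the two omitted paths are unused, so by Lemma \ref{obstacle} they lead to different branches of $U'$. Hence $u$ and $v$ lie in different branches, each of width at least $q\geq3$.

It follows that $U'$ has type II with $|U'|\le\ell-q$. Also $U\subseteq U'$, because the edges of $U$ contain both $u$ and $v$. So $U'=U$ and both widths equal $q$, which proves the first two assertions of Step 2. The interiors of $P_\eta$ and $P_{\eta'}$ lie in different branches of $U'$, and therefore in different components of $\Gamma$. This proves the third.

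\smallskip
By Step 2, every component of $\Gamma$ is joined to $\{a,b,u,v\}$ by at most two hinges. If a component contained a vertex, its vertex set would define a cut of $\J$ of size at most $|U|+2<\ell$. So $V(\G)=\{a,b,u,v\}$. The edges of $U$ contain all four vertices. The other edges are the interiors of the $2q$ paths, and each has exactly two hinges. This is (E2), contrary to (C3).

\medskip\noindent
\textbf{Case 2:} \textit{All obstacles of critical triples have type I.}

Fix an obstacle $U$ of some critical triple. Let $\K_U$ consist of those $\G\in\K$ for which $I(\G)-U$ has exactly two components, called \textit{sides}, and $|\delta(Y)|\geq\ell$ unless $Y$ is the vertex set of a side. By Lemma \ref{unique}, $\K_U\ne\varnothing$.

Let $z,z'$ be twins on opposite sides of some $\G\in\K_U$. Then $(\G,z,z')$ is critical, so it has an obstacle $U'$ of type I. By Lemma \ref{unique}, the cut between the sides equals $U'$. This cut is contained in $U$, and $|U'|=|U|$, so $U'=U$. We draw two conclusions.
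\begin{itemize}
\item[(B1)] Neither $z$ nor $z'$ lies on a cycle of $I(\G)-U$.
\item[(B2)] Every switch of $\G$ at $z,z'$ that belongs to $\K$ belongs to $\K_U$, and has $z,z'$ on opposite sides.
\end{itemize}
Here (B1) holds because all branches have width $1$. For (B2), apply Lemma \ref{unique} to the switch, which gives the same hypergraph $\G/zz'$.

For $\G\in\K_U$, call $x\in V(\F)$ \textit{divided} if both sides contain vertices over $x$. For distinct $x,y\in V(\F)$, write $x\to y$ if some path of $I(\G)-U$ between two vertices over $y$ passes through a vertex over $x$. A \textit{chain} is a sequence $x_1\to\dots\to x_r$, $r\ge1$, in which $x_1$ is divided.

We claim that no vertex over the last term of a chain lies on a cycle of $I(\G)-U$. Suppose otherwise, and choose $\G\in\K_U$, a chain, and a cycle $C$ through a vertex over $x_r$, with $r$ as small as possible. Then the $x_i$ are distinct. By (B1), $C$ avoids $\Psi^{-1}(x_1)$, so $r\ge2$. Let $Q_i$ be a path witnessing $x_{i-1}\to x_i$. For $i\ge3$, the path $Q_i$ avoids $\Psi^{-1}(x_1)$, since otherwise $x_1\to x_i$ would shorten the chain.

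Let $z$ be a vertex of $Q_2$ over $x_1$, and let $z'$ be a twin of $z$ on the other side. The two hinges of $Q_2$ at $z$ are movable, as their edges lie on the side of $z$. Choose a switch $\G'\in\K$ at $z,z'$ that separates them. In $I(\G')-U$, one end of $Q_2$ is joined to $z$ and the other to $z'$. By (B2), $\G'\in\K_U$ and $x_2$ is divided in $\G'$. The switch does not affect $Q_3,\dots,Q_r$ or $C$. So $x_2\to\dots\to x_r$ is a shorter counterexample, and the claim follows.

Now fix $\G\in\K_U$, and let $X$ be the set of last terms of its chains. If $y\notin X$, then the vertices over $y$ lie on one side, and the paths between them in $I(\G)-U$ avoid $\Psi^{-1}(X)$. So they lie in a single component of $I(\G)-U-\Psi^{-1}(X)$. This graph therefore has exactly $c_\F(U,X)$ components. Contract each of them to a node in $I(\G)-U$. The result has $g(X)+c_\F(U,X)$ nodes, $d_{\F-U}(X)$ hinges and two components. By the claim it is a forest. Hence
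\[
d_{\F-U}(X)=g(X)+c_\F(U,X)-2,
\]
contrary to (C2).
\end{proof}

\begin{lemma}\label{reach}
Every flexible family $\K$ has an $\ell$-edge-connected member.
\end{lemma}

\begin{proof}
Any pairing at $u,v$ extends to one that misses at most one movable hinge. A switch separating the extended pairing has $|d(u)-d(v)|\le1$. So in a member of $\K$ minimizing the sum of the squared degrees, the degrees of twins differ by at most one. By (C1), this member has minimum degree at least $\ell$. The same extension of pairings shows that the members with minimum degree at least $\ell$ form a flexible family. We replace $\K$ by this family.

Next, (C1)--(C3) are preserved when an edge $e=\{x^2\}$ with $g(x)\ge2$ is added to $\F$. This is clear for (C1). In (C2), if $e\notin U$ and $x\in X$, the left side grows by $2$ and the right side by $1$. Otherwise the inequality is one that already holds for $\F$. There is no edge $\{x^2\}$ in (E2). If (E1) occurred at a vertex $y$ of $\F+e$, then $d_{\F+e}(y)=2\ell$, so $y\ne x$ by (C1) for $\F$. Then (E1) would occur in $\F$ too.

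Take $\G_0\in\K$ and add $\ell$ new edges $\{u,v\}$ for every pair of twins $u,v$. Call the new edges $e_1,\dots,e_N$. By (C2) with $X=\varnothing$, $\F$ is $\ell$-edge-connected. A cut that separates no twins corresponds to a cut of $\F$, so the enlarged hypergraph is $\ell$-edge-connected.

For $0\le i\le N$, let $\F_i$ be $\F$ together with the images of $e_1,\dots,e_i$ under $\Psi$. It satisfies (C1)--(C3). Let $\K_i$ consist of the simple $g$-detachments of $\F_i$ that become members of $\K$ when $e_1,\dots,e_i$ are deleted. This family is flexible: given a pairing, first use the flexibility of $\K$ to separate the pairs consisting of two old hinges, and then place the new hinges so as to separate the other pairs.

We have seen that $\K_N$ has an $\ell$-edge-connected member. Suppose that $i\geq1$, that $\G\in\K_i$ is $\ell$-edge-connected, and that $e_i$ joins the twins $u,v$ in $\G$. Since $e_i$ lies in no cut of $\G/uv$, the triple $(\G-e_i,u,v)$ is critical for $\K_{i-1}$. By Lemma \ref{key}, $\K_{i-1}$ has an $\ell$-edge-connected member. By downward induction, so does $\K_0=\K$.
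\end{proof}

\subsection{Proof of Theorem \ref{char}}\label{charproof}
The family of all simple $g$-detachments of $\F$ is flexible, so sufficiency follows from Lemma \ref{reach}.

For necessity, let $\G$ be an $\ell$-edge-connected $g$-detachment. It has at least two vertices, so its degrees are at least $\ell$, which gives (C1). If $|U|<\ell$, then $I(\G)-U$ is connected. For each component of $I(\F)-U-X$, identify all the corresponding nodes of $I(\G)-U$ and discard the hinges among them. This leaves a connected multigraph with $g(X)+c_\F(U,X)$ nodes and $d_{\F-U}(X)$ hinges, which gives (C2).

Suppose that (E1) occurs, and let $u,v$ be the vertices over $x$. Divide $V(\G)$ into two sets, one containing $u$ and the other $v$, by placing the vertices over each of the two components with whichever of $u,v$ receives most of its $q$ hinges. The resulting cut has at most $\ell-q+2\cdot\frac{q-1}2<\ell$ edges.

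Suppose that (E2) occurs. Each vertex of $\G$ lies in at least $q$ of the $2q$ two-hinge edges, and hence in exactly $q$. These edges therefore form a $4$-cycle with multiplicities $i,q-i,i,q-i$ for some $i$. So some cut has at most $\ell-q+2\min(i,q-i)<\ell$ edges. This proves (C3).

Finally, let $\ell\ge2$ and let every edge have at most three hinges. Then obstacles of type I do not exist. Indeed, if one had $t$ branches, each of its $\ell-1\geq1$ edges would have at most $3-t$ hinges at $s$. So $t\in\{2,3\}$ and
\[
d_\J(s)\le t+(3-t)(\ell-1)<2\ell,
\]
which is impossible. The edges added in Lemma \ref{reach} have two hinges, so Case 2 of Lemma \ref{key} never arises for any $\F_i$. The only other use of (C2) was to show that $\F$ is $\ell$-edge-connected. This proves the last assertion. \qed

\subsection{Proof of Theorem \ref{main}}\label{mainproof}
We first record a consequence of the last two subsections.
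\begin{itemize}
\item[$(*)$] If $\scr C$ is any hypergraph and $g$ is simple, then every flexible family of $g$-detachments of $\scr C$ has a member of edge-connectivity $\kappa'(\scr C,g)$.
\end{itemize}
To see this, we may assume that $\ell=\kappa'(\scr C,g)$ is positive and finite. Delete the one-hinge edges from $\scr C$ and from all members of the family. This changes no cut and preserves flexibility. Now (C1)--(C3) hold by Theorem \ref{char}, and Lemma \ref{reach} applies.

Put $\F(0)=\F$. A \textit{piece} is a pair $(j,\scr C)$, where $0\le j\le k$ and $\scr C$ is a component of $\F(j)$ with $g(V(\scr C))\ge2$. The remaining components satisfy (A5) and (A6) trivially. By Lemma \ref{exist}, fair $g$-detachments exist. Choose one, $\G$, that maximizes the sum of $\kappa'(\G[\scr C])$ over all pieces $(j,\scr C)$.

Fix a piece $(i,\scr C)$. Let $\mathcal R$ be the set of fair $g$-detachments $\G'$ such that
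\[
\kappa'(\G'[\scr D])\ge\kappa'(\G[\scr D])\quad\text{for every piece }(j,\scr D)\ne(i,\scr C).
\]
Thus $\G\in\mathcal R$. Let $\K$ be the family of simple $g$-detachments of $\scr C$ that are equivalent to $\G'[\scr C]$ for some $\G'\in\mathcal R$.

We show that $\K$ is flexible. Since $\K$ is closed under equivalence, it suffices to consider $\G'[\scr C]$ with $\G'\in\mathcal R$, twins $u,v$ over some $x\in V(\scr C)$, and a pairing $M_i$ at $u,v$ in $\G'[\scr C]$. For $j\in\{0,\dots,k\}\setminus\{i\}$, let $\scr D_j$ be the component of $\F(j)$ containing $x$, and let $M_j$ be the pairing that Lemma \ref{protect}(ii) provides for $\G'[\scr D_j]$. Apply Lemma \ref{fairswitch} to $\G'$ and $M_0,\dots,M_k$, obtaining a fair switch $\G''$. Then $\kappa'(\G''[\scr D_j])\ge\kappa'(\G'[\scr D_j])$ for all $j\ne i$, and the pieces not containing $x$ are unaffected. So $\G''\in\mathcal R$. Moreover, $\G''[\scr C]$ is equivalent to a switch of $\G'[\scr C]$ that separates $M_i$. That switch belongs to $\K$, as required.

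By $(*)$, some $\G'\in\mathcal R$ has $\kappa'(\G'[\scr C])=\kappa'(\scr C,g)$. The choice of $\G$ now forces $\kappa'(\G[\scr C])=\kappa'(\scr C,g)$. Since the piece was arbitrary, $\G$ satisfies (A5) and (A6). The final assertion follows because every detachment of a disconnected hypergraph is disconnected. \qed

\section{Algorithmic Aspects}\label{algo}

The extremal choices above can be replaced by successive improvements. One starts from the fair detachment of \cite{BBJ} and treats the pieces in turn, raising the edge-connectivity of one piece without lowering that of the others. Each fair switch is found by network flows. The cycles or the obstacle in Lemma \ref{obstacle} are found through Gallai's reduction to maximum matching. For a given piece and a given $\ell$, at most $\ell\binom{g(V(\F))}{2}$ auxiliary edges are introduced. To remove one of them, one either follows a shortest chain as in Case 2, shortening it at each switch, or tries the pairings listed in Case 1. If this fails, the proof exhibits a violation of (C2) or (C3), and the piece cannot be made $\ell$-edge-connected.

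\end{document}
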